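\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{notn}[thm]{Notation}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\prog}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tensor Completeness for Countable\\
Probabilistic Choice and Input/Output}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Computational effects are commonly specified by equational theories,
and the tensor of two theories describes a language in which both
effects are present and commute. When such a language has an
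observational semantics, one wants to know whether the tensor accounts
for all observable equalities. For countable probabilistic choice and
input/output under trace semantics, this is the tensor completeness
problem of Bowler, Goncharov and Levy, who obtained completeness when
one of the effects is finitary or when a cancellation rule is added.
We solve the problem: over every input/output signature, whatever its
arities, trace equivalent well-founded programs are equal in the
tensor. The proof adapts the uniformity method that Goncharov and
Schr\"oder devised to show the existence of tensors. It follows that
the tensor is the monad of victorious strategies. We then add
blocking, and show that the tensor of input/output with countable
subprobabilistic choice is complete for the traces that return a
value.
\end{abstract}

\section{Introduction}

\noindent A program that tosses coins, prints messages or waits for
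input does more than compute a value. Since the work of
Moggi~\cite{Moggi}, such behaviour has been modelled by monads, and
Plotkin and Power~\cite{PP} showed that many of these monads are
presented by natural operations and equations. A presentation of this
kind supplies both a semantics and a calculus for proving programs
equal.

Presentations can also be combined. The \emph{sum} of two theories
collects their operations and equations, and the
\emph{tensor}~\cite{Freyd,HPP} further requires the operations of one
theory to commute with those of the other. For input/output (I/O) and
a choice effect, commutation says that it makes no difference whether
a choice is resolved before or after an interaction. This is the point
of view of trace semantics, so the tensor is the obvious candidate for
an axiomatization of trace equivalence. For nondeterministic choice,
this was confirmed by Bowler, Levy and Plotkin~\cite{BLP}.

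The probabilistic case was taken up by Bowler, Goncharov and
Levy~\cite{BGL}, for well-founded programs built from I/O operations
and countable probabilistic choice. They characterize the strategies
that these programs denote, and prove the tensor complete for trace
equivalence when either the choices or the I/O operations are
finitary. In general, they show that trace equivalent programs solve
the same system of equations, and that completeness holds after adding
the cancellation rule
\begin{equation}\label{eq:cancel}
  \tfrac12M+\tfrac12P=\tfrac12N+\tfrac12P\ \implies\ M=N.
\end{equation}
They leave open whether the tensor alone is complete, and call this
the \emph{tensor completeness problem}. There are two difficulties.
The traces of a well-founded program can form a tree with infinite
branches, so that comparing two programs step by step never comes to
an end. Moreover, \eqref{eq:cancel} fails in some models of the
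tensor.

We show that the tensor is complete, for arbitrary signatures
(Theorem~\ref{thm:main}). Our starting point is an idea that Goncharov
and Schr\"oder~\cite{GS} introduced for a different purpose, namely to
prove that certain tensors of large theories exist (not all of them
do~\cite{BGLS}). They call a theory \emph{uniform} if each family of
its terms arises from one generic term by substituting variables and
constants. The generic term can be commuted past an operation of any
arity, and this sorts the terms of the tensor into layers.

Countable probabilistic choice is not uniform, but it becomes so if
one may substitute finite mixtures. This suffices to write every
program as a countable mixture of programs whose trace trees are
well-founded. The main new step is the comparison of two such
mixtures. We truncate them at thresholds that vary from one trace to
another, and show that a single coin, tossed at the start, can supply
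the corrections needed at all traces at once. Iterating this produces
a premise of~\eqref{eq:cancel} in which $P$ is provably a component of
both $M$ and $N$. In that situation cancellation is derivable.

As a consequence, the tensor has an explicit description as a monad of
strategies, and \eqref{eq:cancel} is admissible. We also obtain a
completeness theorem for subprobabilistic choice
(Theorem~\ref{thm:block}), the probabilistic counterpart of the tensor
with the full powerset studied in~\cite{GS}.

Section~\ref{sec:programs} introduces programs, the tensor and trace
semantics. The layered normal form is derived in
Section~\ref{sec:uniform}, and the truncation is constructed in
Section~\ref{sec:approx}. We prove completeness in
Section~\ref{sec:complete} and treat blocking in
Section~\ref{sec:block}. The axiom of choice is used throughout.

\section{Programs and Strategies}\label{sec:programs}

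\noindent A \emph{signature} is a set $K$ of \emph{outputs}, together
with a set $I_k$ of \emph{inputs} for each $k\in K$. The sets $I_k$
may be empty or of any cardinality. We regard $k$ as an $I_k$-ary
operation that prints $k$, waits for an input $i$, and continues with
its $i$-th argument. Let $L_K$ be the theory with these operations and
no equations. Let $L_\D$ be the theory of the monad $\D$ of countably
supported probability distributions.

\begin{defn}[Programs, tensor equivalence]
  \emph{Programs} over a set $X$ of variables are the well-founded
  terms
  \[
    M::=x\mid k(M_i)_{i\in I_k}\mid\textstyle\sum_{n\in\Nat}p_nM_n,
  \]
  where $x\in X$, $k\in K$ and $p\in\D\Nat$. \emph{Tensor equivalence}
  $\equiv$ is the least congruence for these (infinitary) operations
  such that
  \begin{align}
    \textstyle\sum_np_nM_n&\equiv M_m\quad\text{if $p_m=1$},\tag{D1}\\
    \textstyle\sum_np_n\sum_mq_{nm}M_m&\equiv
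      \textstyle\sum_m\bigl(\sum_np_nq_{nm}\bigr)M_m,\tag{D2}\\
    \textstyle k\bigl(\sum_np_nM_{n,i}\bigr)_i&\equiv
      \textstyle\sum_np_n\,k(M_{n,i})_i.\tag{T}
  \end{align}
  We write $TX$ for the set of programs over $X$ modulo $\equiv$.
\end{defn}

\noindent Laws (D1) and (D2) define superconvex spaces~\cite{Koenig},
that is, $\D$-algebras. Law (T) is the tensor law, so $T$ is the monad
of $L_\D\otimes L_K$. For nullary $k$, (T) already follows from (D1)
and (D2). We may therefore treat variables as additional nullary
outputs, and we consider only closed programs unless $X$ is mentioned.

Calculations are easier if mixtures need not be normalized.

\begin{notn}
  A \emph{weighted program} is either $0$ or a pair $r\cdot M$, where
  $r>0$ is real and $M$ is a program modulo $\equiv$. Its \emph{mass}
  is $|0|=0$ or $|r\cdot M|=r$, respectively. We identify $M$ with
  $1\cdot M$, and let nonnegative reals act by scaling the mass. For a
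  countable family $r_n\cdot M_n$ of finite total mass $r>0$, put
  \[
    \textstyle\sum_nr_n\cdot M_n=r\cdot\sum_n(r_n/r)M_n.
  \]
  Summands $0$ are ignored, and the empty sum is $0$. By the laws of
  $\D$-algebras, sums of finite total mass may be reordered and
  regrouped freely, and scaling distributes over sums in both
  arguments.

  For weighted programs $a_i=r\cdot M_i$ ($i\in I_k$) of the same mass
  $r$, put $k_r(a_i)_i=r\cdot k(M_i)_i$; for $r=0$ this is $0$. The
  tensor law then reads
  \begin{equation}\label{eq:tensor}
    \textstyle k_r\bigl(\sum_na_{n,i}\bigr)_i=\sum_nk_{r_n}(a_{n,i})_i,
  \end{equation}
  where $|a_{n,i}|=r_n$ and $r=\sum_nr_n<\infty$.
\end{notn}

\noindent Equality of weighted programs thus always means provable
equality. We now turn to the semantics. A \emph{node} is a finite
alternating word $k_1i_1k_2i_2\dots$ with $i_m\in I_{k_m}$. Nodes of
even length are \emph{active}, and the others are \emph{passive}. The
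empty word $()$ is the \emph{root}. A \emph{tree} is a prefix-closed
set of nodes, and it is \emph{well-founded} if it has no infinite
branch. A finite union of well-founded trees is well-founded.

\begin{defn}[Strategies]
  A \emph{substrategy} is a map $\sigma$ from nodes to $[0,\infty)$
  such that
  \[
    \textstyle\sum_k\sigma(sk)\le\sigma(s)\quad\text{and}\quad
    \sigma(ski)\le\sigma(sk)
  \]
  for all active $s$, all $k$ and all $i\in I_k$. It is a
  \emph{strategy} if all these inequalities are equalities. Its
  \emph{mass} $|\sigma|$ is its value at the root. A strategy is
  \emph{well-founded} if the tree
  $\supp\sigma=\{u\mid\sigma(u)>0\}$ is well-founded. The
  \emph{residual} of $\sigma$ at an active node $s$ is given by
  $(\partial_s\sigma)(t)=\sigma(st)$.
\end{defn}

\noindent We order, add and scale strategies pointwise. Countable sums
of strategies with finite total mass are strategies, and so are finite
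linear combinations that are nonnegative at every node. Well-founded
strategies are closed under scaling, finite sums and residuals, and
every strategy below a well-founded one is well-founded.

\begin{defn}[Trace semantics]
  Each program $M$ denotes a strategy $\sem M$ of mass $1$. We put
  $\sem{\sum_np_nM_n}=\sum_np_n\sem{M_n}$, and let $\sem{k(M_i)_i}$ be
  the strategy of mass $1$ with value $1$ at $k$ and residual
  $\sem{M_i}$ at $ki$. Programs $M$ and $N$ are \emph{trace
  equivalent} if $\sem M=\sem N$.
\end{defn}

\noindent Thus $\sem M(u)$ is the probability that $M$ produces the
outputs in $u$ when it is given the inputs in $u$. The semantics
respects (D1), (D2) and (T). It extends to weighted programs by
$\sem0=0$ and $\sem{r\cdot M}=r\sem M$, and then preserves masses,
sums and scaling.

\begin{expl}\label{expl:obstacles}
  Let $c,d$ be nullary, $l$ unary and $k$ binary.
  \begin{enumerate}
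  \item The strategy of the program $\sum_n2^{-n-1}l^n(c)$ is not
    well-founded.
  \item\label{item:refine} By the tensor law,
    \[
      \tfrac12k(c,c)+\tfrac12k(d,d)\equiv
      \tfrac12k(c,d)+\tfrac12k(d,c).
    \]
    No nonzero strategy lies below both a summand on the left and a
    summand on the right. Two decompositions of a strategy therefore
    need not have a common refinement.
  \item On $\{0,1\}$, interpret $\sum_np_nx_n$ as
    $\max\{x_n\mid p_n>0\}$ and every output as the constant map $0$.
    This model of the tensor violates~\eqref{eq:cancel}.
  \end{enumerate}
\end{expl}

\section{Uniformity up to Finite Mixing}\label{sec:uniform}

\noindent In this section we reduce programs to two layers: a
countable sum on top, and programs with well-founded strategies
underneath. The material is preparatory. Normal form arguments of this
kind also underlie~\cite{BLP,BGL}, and we claim no novelty for them.
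We begin by exposing the first output of a program.

\begin{lem}\label{lem:head}
  Let $a$ be a weighted program and $\sigma=\sem a$. Then
  \[
    a=\textstyle\sum_{k:\,\sigma(k)>0}k_{\sigma(k)}(a_{k,i})_i
  \]
  for weighted programs $a_{k,i}$ with
  $\sem{a_{k,i}}=\partial_{ki}\sigma$.
\end{lem}
\begin{proof}
  By scaling it suffices to treat programs, and we use structural
  induction. A program $k(M_i)_i$ already has the required form. In a
  mixture, expand each summand by the induction hypothesis, group the
  resulting terms by their first output, and apply~\eqref{eq:tensor}
  to each group.
\end{proof}

\noindent The following preorder plays the role that the approximation
preorder has in~\cite{GS}.

\begin{defn}[Summand preorder]
  We write $a\sqsubseteq b$ if $a+c=b$ for some weighted program $c$.
\end{defn}

\noindent This preorder is preserved by countable sums of finite mass.
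Clearly $a\sqsubseteq b$ implies $\sem a\le\sem b$. The converse holds
when $\sem a$ is well-founded:

\begin{lem}\label{lem:wf}
  Let $\varphi$ be a well-founded strategy.
  \begin{enumerate}
  \item There is exactly one weighted program $\prog\varphi$ that
    denotes $\varphi$.
  \item If $\varphi\le\sem a$, then $\prog\varphi\sqsubseteq a$.
  \item If $\varphi=\sum_j\varphi_j$ for countably many strategies
    $\varphi_j$, then $\prog\varphi=\sum_j\prog{\varphi_j}$.
  \end{enumerate}
\end{lem}
\begin{proof}
  One cannot pass infinitely often from a well-founded $\varphi$ to a
  residual $\partial_{ki}\varphi$ with $\varphi(k)>0$. We may thus
  define
  \[
    \prog\varphi=\textstyle\sum_{k:\,\varphi(k)>0}
      k_{\varphi(k)}\bigl(\prog{\partial_{ki}\varphi}\bigr)_i
  \]
  by recursion. By the corresponding induction, $\prog\varphi$ denotes
  $\varphi$.

  We prove 2) by the same induction, for all $a$ at once. Expand $a$
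  as in Lemma~\ref{lem:head}, with $\sigma=\sem a$. If $\varphi(k)>0$,
  the induction hypothesis gives
  $a_{k,i}=\prog{\partial_{ki}\varphi}+c_{k,i}$ for each $i$. The mass
  of $c_{k,i}$ is $r=\sigma(k)-\varphi(k)$, which does not depend on
  $i$. Hence by~\eqref{eq:tensor},
  \[
    k_{\sigma(k)}(a_{k,i})_i=
    k_{\varphi(k)}\bigl(\prog{\partial_{ki}\varphi}\bigr)_i
    +k_r(c_{k,i})_i.
  \]
  Summing over these $k$ yields $\prog\varphi\sqsubseteq a$.

  If $\sem a=\varphi$, then 2) gives $a=\prog\varphi+c$ with $|c|=0$,
  so $a=\prog\varphi$. This proves 1). Finally, 3) follows from 1),
  since both sides denote $\varphi$.
\end{proof}

\noindent To move a layer of mixtures out of $k(M_i)_i$, the tensor
law needs all $M_i$ to start with the \emph{same} distribution.
Uniformity in the sense of~\cite{GS} would provide one. As $L_\D$ has
no constants, it would say that the members of any family of
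distributions are images of a single distribution.

\begin{expl}
  The theory $L_\D$ is not uniform. A countably supported distribution
  has a point of weight $r>0$, and then each of its images has a point
  of weight at least $r$. So its images cannot include the
  equidistribution on $n$ points for every $n$.
\end{expl}

\noindent If finite mixtures may be substituted for variables,
however, the geometric distribution is generic for all distributions.

\begin{lem}\label{lem:generic}
  Every $p\in\D\Nat$ has the form $\sum_{j\in\Nat}2^{-j-1}d_j$ with
  finitely supported $d_j\in\D\Nat$.
\end{lem}
\begin{proof}
  Partition $[0,1)$ into consecutive half-open intervals $A_n$ of
  length $p_n$. The interval $G_j=[1-2^{-j},1-2^{-j-1})$ meets only
  finitely many of them. Let $d_j(n)$ be $2^{j+1}$ times the length of
  $A_n\cap G_j$.
\end{proof}

\noindent Since finite mixtures preserve well-foundedness, this is
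enough for the layering argument of~\cite{GS}.

\begin{prop}[Two layers]\label{prop:layers}
  Every program equals $\sum_{j\in\Nat}\prog{\varphi_j}$ for
  well-founded strategies $\varphi_j$ with $|\varphi_j|=2^{-j-1}$.
\end{prop}
\begin{proof}
  The condition on masses can always be arranged. Indeed, let
  $M=\sum_np_n\prog{\psi_n}$ with well-founded $\psi_n$ of mass $1$.
  Take $d_j$ from Lemma~\ref{lem:generic} and put
  $\varphi_j=2^{-j-1}\sum_nd_j(n)\psi_n$. This is a finite sum, so
  $\varphi_j$ is well-founded, and $M=\sum_j\prog{\varphi_j}$ by
  Lemma~\ref{lem:wf} and regrouping.

  Now use structural induction. For a mixture, flatten the double sum
  given by the induction hypothesis and adjust the masses as above.
  For $k(M_i)_i$, write $M_i=\sum_j\prog{\varphi_{i,j}}$ with
  $|\varphi_{i,j}|=2^{-j-1}$. By~\eqref{eq:tensor},
  \[
    k(M_i)_i=\textstyle\sum_jk_{2^{-j-1}}
      \bigl(\prog{\varphi_{i,j}}\bigr)_i.
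  \]
  Each summand denotes a well-founded strategy, and so has the
  required form by Lemma~\ref{lem:wf}.1.
\end{proof}

\section{Well-Founded Approximation}\label{sec:approx}

\noindent It remains to compare two decompositions
$\sigma=\sum_j\varphi_j=\sum_j\psi_j$ into well-founded strategies. By
Example~\ref{expl:obstacles}.\ref{item:refine} we cannot count on a
common refinement, so we approximate. The corrections we can afford
are well-founded strategies that lie below a small multiple of
$\sigma$, since Lemma~\ref{lem:wf}.2 makes these summands of any
program that denotes $\sigma$. Cutting off the sum at a fixed index
does not give such a bound: the tail has small mass, but at some nodes
it may carry all the weight.

We therefore let the cut-off index depend on the node. The resulting
tails are only substrategies, and the next lemma completes them
simultaneously.

\begin{lem}\label{lem:complete}
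  Let $\tau$ be a strategy, and let $(e_j)$ be a nonempty countable
  family of substrategies with $\sum_je_j\le\tau$. Then there are
  strategies $\theta_j\ge e_j$ with $\sum_j\theta_j=\tau$.
\end{lem}
\begin{proof}
  We define the $\theta_j$ by recursion on the length of nodes. At the
  root, choose any values that are at least $|e_j|$ and sum to
  $|\tau|$. Suppose that $s$ is active and that values
  $\theta_j(s)\ge e_j(s)$ with sum $\tau(s)$ are given. The numbers
  \begin{align*}
    r_j&=\theta_j(s)-\textstyle\sum_ke_j(sk),\\
    c_k&=\tau(sk)-\textstyle\sum_je_j(sk)
  \end{align*}
  are nonnegative, and both families have the sum
  $R=\tau(s)-\sum_{j,k}e_j(sk)$. Put
  \[
    \theta_j(sk)=\theta_j(ski)=e_j(sk)+r_jc_k/R,
  \]
  omitting the last term if $R=0$. Summing over $k$ gives
  $\theta_j(s)$, and summing over $j$ gives $\tau(sk)=\tau(ski)$.
  Moreover, the new value is at least $e_j(sk)\ge e_j(ski)$.
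\end{proof}

\begin{prop}[Approximation]\label{prop:approx}
  Let $\sigma=\sum_{j\in\Nat}\varphi_j$ be a strategy, where the
  $\varphi_j$ are well-founded strategies. Let $U$ be a well-founded
  tree, $n\in\Nat$, and $0<\eps<1$. Then there are strategies
  $\alpha_j$ and $\pi_j$ ($j\in\Nat$) such that
  \begin{enumerate}
  \item[(a)] $\alpha=\sum_j\alpha_j$ is well-founded and
    $|\alpha|=|\sigma|$;
  \item[(b)] $\alpha_j$ agrees with $\varphi_j$ on $U$, for all $j$;
  \item[(c)] $\alpha_j\le\varphi_j+\pi_j$ for all $j$, and
    $\sum_j\pi_j=\eps\alpha$;
  \item[(d)] $\alpha_j=\varphi_j$ and $\pi_j=0$ for $j<n$.
  \end{enumerate}
\end{prop}

\noindent Clause (c) is a second form of uniformity. The summands that
are modified, and their weights, vary from node to node. Nevertheless,
all modifications are covered by splitting off one fixed proportion
$\eps$ of $\alpha$ at the root.

\begin{proof}
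  \emph{Thresholds.} For a node $u$, let $J(u)$ be the least $J\ge n$
  such that
  \[
    \textstyle\sum_{j\ge J}\varphi_j(v)\le\eps\sigma(v)
  \]
  for all prefixes $v$ of $u$, including $u$ itself. This number
  exists because $u$ has finitely many prefixes, and it does not
  decrease when $u$ is extended. Consequently,
  \[
    e_j(u)=\begin{cases}
      \varphi_j(u)&\text{if $j\ge J(u)$}\\
      0&\text{otherwise}
    \end{cases}
  \]
  defines substrategies. We have $\sum_je_j\le\eps\sigma$, and $e_j=0$
  for $j<n$. Apply Lemma~\ref{lem:complete} to $(e_j)_{j\ge n}$, and
  put $\theta_j=0$ for $j<n$. This gives strategies $\theta_j\ge e_j$
  with $\sum_j\theta_j=\eps\sigma$.

  \emph{Exits.} Let $B$ be the set of prefix-minimal elements among
  the active nodes in $\supp\sigma\setminus U$. Since $U$ is
  well-founded, every infinite branch of $\supp\sigma$ meets $B$. Call
  a node \emph{inner} if it has no prefix in $B$. All nodes of $U$ are
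  inner, and every node that is not inner is uniquely of the form $st$
  with $s\in B$. For $s\in B$, put
  \[
    \chi_s=\textstyle\sum_{j<J(s)}\partial_s\varphi_j,\qquad
    \eta_s=\chi_s/|\chi_s|.
  \]
  Here $|\chi_s|\ge(1-\eps)\sigma(s)>0$. As the sum is finite,
  $\eta_s$ is a well-founded strategy of mass $1$.

  \emph{Truncation.} For a strategy $\tau$, let $\tau^\flat$ agree
  with $\tau$ on inner nodes, and put
  $\tau^\flat(st)=\tau(s)\eta_s(t)$ for $s\in B$. Since
  $\tau^\flat(s)=\tau(s)$ for $s\in B$, this is a strategy of mass
  $|\tau|$. The map $\tau\mapsto\tau^\flat$ preserves sums and
  scaling. Put $\pi_j=\theta_j^\flat$. Let $\alpha_j$ agree with
  $\varphi_j$ on inner nodes, and for $s\in B$ put
  \[
    \alpha_j(st)=\begin{cases}
      \varphi_j(st)&\text{if $j<J(s)$}\\
      \varphi_j(s)\eta_s(t)&\text{if $j\ge J(s)$.}
    \end{cases}
  \]
  This is a strategy for the same reason.

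  \emph{Verification.} Clauses (b) and (d) hold by construction. For
  $s\in B$ we have
  \[
    \alpha(st)=\chi_s(t)+\bigl(\sigma(s)-|\chi_s|\bigr)\eta_s(t)
      =\sigma(s)\eta_s(t),
  \]
  so $\alpha=\sigma^\flat$. Hence $|\alpha|=|\sigma|$ and
  $\sum_j\pi_j=(\eps\sigma)^\flat=\eps\alpha$. Since
  $\chi_s\le\partial_s\sigma$, we have
  $\supp\alpha\subseteq\supp\sigma$. An infinite branch of
  $\supp\alpha$ would therefore pass through some $s\in B$ and
  continue as an infinite branch of $\supp\eta_s$, which is
  impossible. This proves (a).

  Finally, $\alpha_j$ can differ from $\varphi_j$ only at nodes $st$
  with $s\in B$ and $j\ge J(s)$. At such a node,
  \[
    \alpha_j(st)=e_j(s)\eta_s(t)\le\theta_j(s)\eta_s(t)=\pi_j(st).
  \]
  This completes the proof of (c).
\end{proof}

\section{Completeness}\label{sec:complete}

\noindent Although cancellation fails in general models, a term that
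is a summand of both sides can always be cancelled. This is a standard
observation about convex spaces.

\begin{lem}\label{lem:cancel}
  If $a+z=b+z$, $z\sqsubseteq a$ and $z\sqsubseteq b$, then $a=b$.
\end{lem}
\begin{proof}
  Write $a=z+c$. Adding $c$ to both sides of $a+z=b+z$ gives $2a=b+a$.
  Symmetrically, $2b=a+b$. Now scale by $1/2$.
\end{proof}

\begin{thm}[Tensor completeness]\label{thm:main}
  Over any signature, programs $M$ and $N$ are trace equivalent if and
  only if $M\equiv N$.
\end{thm}
\begin{proof}
  Soundness was noted in Section~\ref{sec:programs}. Conversely, let
  $\sem M=\sem N=\sigma$. By Proposition~\ref{prop:layers},
  \[
    M=\textstyle\sum_j\prog{\varphi_j},\qquad
    N=\textstyle\sum_j\prog{\psi_j}
  \]
  with well-founded $\varphi_j$ and $\psi_j$. In particular,
  $\sigma=\sum_j\varphi_j=\sum_j\psi_j$. We construct a weighted
  program $z$ to which Lemma~\ref{lem:cancel} applies.

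  \emph{Step 1: alternating approximations.} Put $\eps_n=2^{-n-2}$.
  For $n=0,1,2,\dots$ in turn, apply Proposition~\ref{prop:approx}
  with the parameters $n$, $\eps_n$ and
  \[
    U_n=\textstyle\bigcup_{m<n}\supp\alpha^m.
  \]
  Use the decomposition $(\varphi_j)$ if $n$ is even, and $(\psi_j)$
  if $n$ is odd. Call the resulting strategies $\alpha^n_j$ and
  $\pi^n_j$, and put
  \[
    \alpha^n=\textstyle\sum_j\alpha^n_j,\qquad
    \pi^n=\sum_j\pi^n_j=\eps_n\alpha^n.
  \]
  By (a), each $\alpha^n$ is well-founded of mass $1$, so each $U_n$
  is indeed a well-founded tree. Summing (c) over $j$ gives
  \begin{equation}\label{eq:below}
    \alpha^n-\pi^n=(1-\eps_n)\alpha^n\le\sigma.
  \end{equation}
  By (b), $\alpha^{n+1}$ agrees with $\sigma$ on $\supp\alpha^n$.
  Together with~\eqref{eq:below}, this shows that
  \[
    \delta^n=\alpha^{n+1}+\pi^n-\alpha^n
  \]
  is nonnegative. It is thus a well-founded strategy of mass $\eps_n$.
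  Since $\sum_n\eps_n<\infty$, we can form the weighted programs
  \[
    y_m=\prog{\alpha^m}+\sum_{n\ge m}\prog{\delta^n},\qquad
    z_m=\sum_{n\ge m}\prog{\pi^n}
  \]
  for $m=0,1$.

  \emph{Step 2: $y_0=M+z_0$.} For even $n$ and all $j$, put
  \[
    \rho^n_j=\alpha^{n+2}_j+\pi^n_j-\alpha^n_j.
  \]
  This is nonnegative. Indeed, $\alpha^n_j$ vanishes outside
  $\supp\alpha^n$, and on $\supp\alpha^n\subseteq U_{n+2}$ we have
  \[
    \alpha^n_j\le\varphi_j+\pi^n_j=\alpha^{n+2}_j+\pi^n_j
  \]
  by (c) and (b). So $\rho^n_j$ is a well-founded strategy. Summing
  over $j$, for fixed even $n$, gives
  \begin{equation}\label{eq:rows}
    \delta^n+\delta^{n+1}=\pi^{n+1}+\textstyle\sum_j\rho^n_j.
  \end{equation}
  Now fix $j$. For even $n>j$, clause (d) gives
  $\alpha^n_j=\varphi_j$ and $\pi^n_j=\rho^n_j=0$. The sum over even
  $n$ is therefore finite, and it telescopes:
  \begin{equation}\label{eq:columns}
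    \alpha^0_j+\sum_{n\text{ even}}\rho^n_j
    =\varphi_j+\sum_{n\text{ even}}\pi^n_j.
  \end{equation}
  Both \eqref{eq:rows} and \eqref{eq:columns} are equations between
  well-founded strategies, as are $\alpha^0=\sum_j\alpha^0_j$ and
  $\pi^n=\sum_j\pi^n_j$. By Lemma~\ref{lem:wf}.3, all four remain true
  when $\prog{-}$ is applied to each summand. Regrouping sums of
  finite total mass, we obtain
  \begin{align*}
    y_0
    &=\prog{\alpha^0}+\sum_{n\text{ even}}
      \Bigl(\prog{\pi^{n+1}}+\sum_j\prog{\rho^n_j}\Bigr)\\
    &=\sum_j\Bigl(\prog{\alpha^0_j}
      +\sum_{n\text{ even}}\prog{\rho^n_j}\Bigr)
      +\sum_{n\text{ odd}}\prog{\pi^n}\\
    &=\sum_j\Bigl(\prog{\varphi_j}
      +\sum_{n\text{ even}}\prog{\pi^n_j}\Bigr)
      +\sum_{n\text{ odd}}\prog{\pi^n}\\
    &=M+z_0.
  \end{align*}

  \emph{Step 3: $y_0=N+z_0$.} Repeat Step~2 starting from $\alpha^1$,
  with odd $n$ in place of even $n$ and with $\psi_j$ in place of
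  $\varphi_j$. This gives $y_1=N+z_1$. Since
  $\alpha^0+\delta^0=\alpha^1+\pi^0$, Lemma~\ref{lem:wf}.3 yields
  \[
    y_0=y_1+\prog{\pi^0}=N+z_0.
  \]

  \emph{Step 4: cancellation.} By~\eqref{eq:below},
  $\pi^n=\eps_n\alpha^n\le2\eps_n\sigma$. Hence
  $\prog{\pi^n}\sqsubseteq2\eps_n\cdot M$ by Lemma~\ref{lem:wf}.2. As
  $\sum_n2\eps_n=1$, summing gives $z_0\sqsubseteq M$. Likewise
  $z_0\sqsubseteq N$. Steps 2 and~3 show that $M+z_0=N+z_0$, so
  $M\equiv N$ by Lemma~\ref{lem:cancel}.
\end{proof}

\noindent The theorem identifies the tensor with the set of strategies
that programs denote. This set was determined in~\cite{BGL}, as
follows.

\begin{defn}[Victorious strategies]
  A \emph{counterstrategy} is a partial map $\gamma$ that sends
  passive nodes $sk$ to inputs in $I_k$. Let $S^\gamma_m$ be the set
  of nodes of length $2m$ in which every input is the one prescribed
  by $\gamma$. A strategy $\sigma$ is \emph{victorious} if, for every
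  counterstrategy $\gamma$,
  \[
    \lim_{m\to\infty}\textstyle\sum_{s\in S^\gamma_m}\sigma(s)=0.
  \]
\end{defn}

\begin{prop}[Definability~\cite{BGL}]\label{prop:def}
  A strategy is denoted by a weighted program if and only if it is
  victorious.
\end{prop}

\noindent For convenience, the appendix contains a proof for the
signatures used here.

\begin{cor}
  Trace semantics is a bijection from $TX$ to the set of victorious
  strategies of mass $1$ over $K+X$, where the variables count as
  nullary outputs. In particular, the cancellation
  rule~\eqref{eq:cancel} holds in $TX$.
\end{cor}
\begin{proof}
  The map is injective by Theorem~\ref{thm:main}, and its image is
  given by Proposition~\ref{prop:def}. It preserves mixtures, and
  mixtures of real-valued functions satisfy~\eqref{eq:cancel}.
\end{proof}

\section{Blocking}\label{sec:block}

\noindent Subprobabilistic choice, given by the monad $\D(-+1)$,
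allows a program to block. Its theory is $L_\D$ with an additional
constant $\bot$. Tensoring it with $L_K$ imposes, besides (D1), (D2)
and (T), the laws
\begin{equation}
  k(\bot)_{i\in I_k}=\bot\qquad(k\in K).\tag{B}
\end{equation}
We write $\equiv_\bot$ for the resulting congruence on programs over
$X$. Such programs still denote strategies over $K+X+\{\bot\}$, with
the variables and $\bot$ as nullary outputs. However, (B) erases
interactions that are certain to be followed by blocking. What remains
observable are the \emph{returning nodes} $sx$, where $s$ is active
and $x\in X$.

\begin{thm}[Completeness with blocking]\label{thm:block}
  We have $M\equiv_\bot N$ if and only if $\sem M$ and $\sem N$ agree
  on all returning nodes.
\end{thm}
\begin{proof}[Proof sketch]
  The weights of the returning nodes determine a strategy $\nu$ that
  blocks as early as possible. It is victorious, and so is denoted by
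  a program $V$. One recovers $\sem M$ by replacing leaves $\bot$ of
  $V$ with programs that never return. The resulting program is equal
  to $V$ by (B), and to $M$ by Theorem~\ref{thm:main}. The same
  applies to $N$. The full proof is in the appendix.
\end{proof}

\section{Conclusion}

\noindent We have shown that the tensor of countable probabilistic
choice with I/O axiomatizes trace equivalence of well-founded
programs. This answers the question of~\cite{BGL}, and removes both
the finitarity assumptions and the cancellation rule from the
completeness results proved there. The tensor is thus the monad of
victorious strategies. With blocking, it identifies exactly those
programs that give the same weights to all returning traces.

The proof uses the absence of equations between I/O operations, since
it works on the tree of traces. It would be useful to know which
theories with equations have a cancellative tensor with $L_\D$.
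Another question is whether Proposition~\ref{prop:approx} has a
measurable version that would cover continuous distributions.

\appendix

\subsection{Proof of Proposition~\ref{prop:def}}

\noindent\emph{Only if.} We use induction on programs. For mixtures,
the claim follows by dominated convergence, since
$\sum_{s\in S^\gamma_m}\sigma(s)\le|\sigma|$ for every strategy
$\sigma$. For $k(M_i)_i$, either $\gamma(k)$ is undefined and the sums
vanish for $m\ge1$, or $\gamma(k)=i$ and the claim reduces to that for
$M_i$ and the counterstrategy $u\mapsto\gamma(kiu)$.

\emph{If.} Let $\sigma$ be victorious. For active $s$, let $\mu(s)$ be
the supremum of the masses of the well-founded strategies below
$\partial_s\sigma$, and put $w(s)=\sigma(s)-\mu(s)$. We claim that
\begin{equation}\label{eq:defect}
  w(s)\le\textstyle\sum_k\sup_{i\in I_k}w(ski),
\end{equation}
where $\sup\varnothing=0$. Put $r_k=\sigma(sk)-\sup_iw(ski)$, so that
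$0\le r_k\le\mu(ski)$ for all $i$. Given $0<\lambda<1$, choose for all
$k,i$ a well-founded strategy of mass $\lambda r_k$ below
$\partial_{ski}\sigma$. These are the residuals of a well-founded
strategy below $\partial_s\sigma$ that has value $\lambda r_k$ at $k$.
Hence $\mu(s)\ge\sum_kr_k$, which is~\eqref{eq:defect}.

For $s$ of length $2m$ and $I_k\ne\varnothing$, let $\gamma(sk)$ be an
input $i$ such that $w(ski)$ is at least $1-2^{-m-2}$ times the
supremum in~\eqref{eq:defect}. By induction on $m$,
\[
  \sum_{s\in S^\gamma_m}w(s)\ge w(())\prod_{l<m}(1-2^{-l-2})
  \ge\tfrac12w(()).
\]
Since $w\le\sigma$ and $\sigma$ is victorious, $w(())=0$.

Thus every victorious strategy lies above a well-founded strategy of
half its mass. The difference is again victorious. Iterating, we get
well-founded $\varphi_j$ such that $\sigma-\sum_j\varphi_j$ is a
strategy of mass $0$. So $\sigma$ is denoted by
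$\sum_j\prog{\varphi_j}$.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:block}}

\noindent Agreement on returning nodes is a congruence that contains
(D1), (D2), (T) and (B). This gives soundness. For completeness, let
$\sigma=\sem M$. Below, $k$ ranges over $K+X+\{\bot\}$.

\emph{Blocking early.} Let $e$ be the pointwise infimum of all
substrategies that are at least $\sigma$ on returning nodes. (This is
a form of the Snell envelope~\cite{Snell}.) Then $e$ is a substrategy
with $e\le\sigma$ and $e(sx)=\sigma(sx)$, and $e(s\bot)=0$ by
minimality. Define $\nu$ by $|\nu|=1$ and
\begin{align*}
  \nu(sk)&=\nu(ski)=e(sk)\qquad(k\ne\bot),\\
  \nu(s\bot)&=\nu(s)-\textstyle\sum_ke(sk).
\end{align*}
On active nodes we have $e\le\nu\le\sigma$. The first inequality shows
that $\nu(s\bot)\ge0$, so that $\nu$ is a strategy. The second shows
that $\nu$ is victorious. By Proposition~\ref{prop:def}, $\nu=\sem V$
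for a program $V$. As $\nu$ depends only on the values of $\sigma$ at
returning nodes, it suffices to prove $M\equiv_\bot V$.

\emph{Decomposing the surplus.} For active $s$, put
\[
  d(sk)=\sigma(sk)-e(sk),\qquad h(s)=\textstyle\sum_kd(sk).
\]
Then $h(s)=\sigma(s)-\nu(s)+\nu(s\bot)$, that is,
\begin{equation}\label{eq:flow}
  h(())=\nu(\bot),\qquad h(ski)=d(sk)+\nu(ski\bot).
\end{equation}
Let $A$ be the set of active $s$ with $\nu(s\bot)>0$. For $s\in A$,
define a strategy $\omega_s$ of mass $1$ recursively by
\[
  \omega_s(tk)=\omega_s(tki)=\omega_s(t)\,d(stk)/h(st),
\]
where $t$ is active and the right-hand side is read as $0$ if
$\omega_s(t)=0$. This is well defined, because $\omega_s(t)>0$ implies
$h(st)>0$ by~\eqref{eq:flow}.

For every active $u$ and every $k$, we have
\begin{equation}\label{eq:surplus}
  \begin{aligned}
    \textstyle\sum\nu(s\bot)\,\omega_s(t)&=h(u),\\
    \textstyle\sum\nu(s\bot)\,\omega_s(tk)&=d(uk),
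  \end{aligned}
\end{equation}
where both sums range over the factorizations $u=st$ with $s\in A$.
This follows by induction on the length of $u$. The first equation
holds at the root by~\eqref{eq:flow}. The first equation at $u$
implies the second by the definition of $\omega_s$; if $h(u)=0$, both
sides of the second vanish. Finally, the second equation at $u$
implies the first at $uki$, again by~\eqref{eq:flow}.

By~\eqref{eq:surplus}, $\nu(s\bot)\,\omega_s\le\partial_s\sigma$ on
passive nodes, and hence on all nodes. Repeated use of
Lemma~\ref{lem:head} shows that $\partial_s\sigma$ is denoted by a
weighted program, so it is victorious. Thus $\omega_s$ is victorious,
and $\omega_s=\sem{W_s}$ for some program $W_s$. Since $d$ vanishes on
returning nodes, so does $\omega_s$. Every program whose strategy
vanishes on returning nodes is $\equiv_\bot\bot$, by structural
induction: use (B) for outputs, and discard summands of weight $0$ in
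mixtures. In particular, $W_s\equiv_\bot\bot$.

\emph{Reassembling $M$.} Each leaf of the syntax tree of $V$
determines an active node, namely the sequence of outputs and inputs
on the path leading to it. Obtain $V'$ from $V$ by replacing every
leaf $\bot$ whose node $s$ lies in $A$ with $W_s$. Then $V'$ is a
well-founded term, and $V'\equiv_\bot V$ by congruence.

We compute $\sem{V'}$ at a passive node $uk$. The part of $V'$
inherited from $V$ contributes $e(uk)$. This includes the case
$k=\bot$, since the remaining leaves $\bot$ of $V$ have weight $0$.
For each factorization $u=st$ with $s\in A$, the copies of $W_s$
contribute $\nu(s\bot)\,\omega_s(tk)$. By~\eqref{eq:surplus}, the
total is $e(uk)+d(uk)=\sigma(uk)$. Hence $\sem{V'}=\sem M$, and
Theorem~\ref{thm:main} gives
$M\equiv V'\equiv_\bot V$.\hfill$\square$

\end{document}
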